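\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\KBS}{KBS}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Const}{Const}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cx}{\mathbf{x}}
\newcommand{\cy}{\mathbf{y}}
\newcommand{\cz}{\mathbf{z}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\cd}{\mathbf{d}}

\begin{document}

\title[Rank-One DAHAs and Skein Algebras]{Rank-One DAHAs and Skein Algebras:\\ Surfaces of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
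We determine the Kauffman bracket skein algebra of every compact oriented surface of negative Euler characteristic as an algebra of $q$-difference operators. For any pants decomposition, and over $\Z[A^{\pm1}]$, it consists exactly of the operators which satisfy an explicit condition on zeros and poles and which, after conjugation by a gluing function, preserve the symmetric Laurent polynomials in each variable. In genus two this gives the image of Hikami's DAHA representation. For closed surfaces of any genus $g\geq 2$ we show that the constant term of the operator computes the colored Jones polynomial. We deduce Hikami's three conjectures on double-torus knots.
\end{abstract}

\maketitle

\section{Introduction}

The spherical double affine Hecke algebras (DAHAs) of types $A_1$ and $C^\vee C_1$ represent the skein algebras of the once-punctured torus and of the $4$-punctured sphere by $q$-difference operators. Cherednik~\cite{Ch} used the first of them to compute the colored Jones polynomials of torus knots. Hikami~\cite{H19} joined the two by a quantum dilogarithm and obtained a representation of the skein algebra of the closed surface of genus two \cite[Theorem~5.2, Corollary~5.3]{H19}. He conjectured that a constant term of his operators, the reduced DAHA polynomial, specializes to the colored Jones polynomial of a double-torus knot, and he conjectured closed formulas for the curves derived from slope~$2$ \cite[Conjectures~5.5--5.7]{H19}.

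Several related results have appeared since. Cooke and Samuelson~\cite{CS} identified the genus-two skein algebra with a specialization of the algebra of Arthamonov and Shakirov~\cite{ArS}. They showed that the latter computes Jones polynomials, and remarked that this does not immediately apply to Hikami's conjecture. Hikami~\cite{H25} later related his operators to their formulas. For an arbitrary surface, Detcherry and Santharoubane~\cite{DS} embedded the skein algebra in a localized quantum torus, and described the span of the image over a ring of rational functions. In genus zero, Allegretti, Kim and Shan~\cite{AKS} used this embedding to identify the skein algebra with a quantized Coulomb branch, as conjectured in~\cite{AlS}. We know of no description of the image itself in higher genus, and of no earlier proof of the conjectures of~\cite{H19}.

In this article we give both. For every surface and every pants decomposition, we show that the skein algebra over $\Z[A^{\pm1}]$ is isomorphic to the set of \emph{all} difference operators satisfying the two conditions of Definition~\ref{def:SH} (Theorem~\ref{thm:main}). The first condition prescribes zeros and poles. The second asks that, for each pants curve, a conjugate of the operator preserve the symmetric Laurent polynomials in the corresponding variable. Hikami observed symmetries of this kind for his generators; together with the first condition they turn out to characterize the algebra. We then prove that the constant term computes the Kauffman bracket in $S^3$ for every link on a Heegaard surface of any genus $g\geq2$ (Theorem~\ref{thm:jones}). This covers the colored Jones polynomials of all knots. The three conjectures follow (Theorems~\ref{thm:conj1} and~\ref{thm:conj2}).

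Our homomorphism is that of~\cite{DS} in another normalization, and its injectivity is due to them. The new tool is a state sum in which the summation along each edge is visibly a product of operators of Macdonald type. Surjectivity then follows from a comparison of leading terms, a strategy also used in~\cite{DS,AKS}. The idea of defining an algebra by zeros and poles comes from Ginzburg, Kapranov and Vasserot~\cite{GKV}; see~\cite{Te,Kl} for descriptions of Coulomb branches in a similar spirit. We use no presentation of the skein algebra. In particular we do not need the completeness of the relations checked in~\cite{H19}, which is not proved there (cf.~\cite{Sar}).

Section~\ref{sec:pants} contains the computation on a single pair of pants. In Section~\ref{sec:general} we glue the pants, determine the image, and study the constant term. Section~\ref{sec:two} treats genus two and the conjectures. We first fix notation and record a lemma in one variable.

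\subsection{Preliminaries}

We put $q^{1/2}=A^{-1}$ and $K=\mathbb{Q}(A)$. Our $q$ is the $q_u$ of~\cite{H19}. We write
\[
 \sh(x)=x-x^{-1},\qquad \ch(x)=x+x^{-1},\qquad \{n\}=\sh(q^n),\qquad \{n\}!=\{1\}\cdots\{n\}.
\]
A \emph{unit} means $\pm A^j$ with $j\in\Z$. The Chebyshev polynomials are $S_n(\ch x)=\sh(x^{n+1})/\sh(x)$.

The Kauffman bracket skein algebra $\KBS_A(\Sigma)$ is taken over $\Z[A^{\pm1}]$, with the left factor of a product on top. The multicurves without contractible components form a basis~\cite{Pr91}. The bracket $\langle\,\cdot\,\rangle$ in $S^3$ takes the value $1$ on the empty link and $-\ch(q)$ on the unknot. For a framed knot $\cc$, the unnormalized $N$-colored Jones polynomial is $\langle S_{N-1}(\cc)\rangle$.

Let $L\supset K$ be a field, and let $\eth$ be the shift $z^{1/2}\mapsto q^{1/2}z^{1/2}$. We call an operator $\sum_j f_j\eth^j$ with $f_j\in L(z^{1/2})$ \emph{regular} if it maps $L[\ch z]$ into itself.

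\begin{lemma}\label{lem:one}
\begin{enumerate}
\item For $f\in L[z^{\pm1}]$, the function $\sum_{\ep=\pm1}f(z^\ep)/\sh(z^\ep)$ lies in $L[\ch z]$, and the operator $\sum_{\ep=\pm1}\frac{f(z^\ep)}{\sh(z^\ep)}\eth^{\ep}$ is regular.
\item If $D=\sum_{|j|\le m}f_j\eth^j$ is regular, then
\[
 f_j(z)\prod_{|i|\le m,\ i\ne j}(1-q^{i+j}z^2)\in L[z^{\pm1}],\qquad f_{-j}(z)=f_j(z^{-1}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
An antisymmetric Laurent polynomial is divisible by $\sh(z)$, which gives~(1). For~(2), put $\lambda_i=\ch(q^iz)$ and $\prod_{i\ne j}(X-\lambda_i)=\sum_p a_pX^p$. Then
\[
 f_j\prod_{i\neq j}(\lambda_j-\lambda_i)=\sum_p a_p\,D\bigl(\ch(z)^p\bigr)\in L[z^{\pm1}].
\]
It remains to note that $\lambda_j-\lambda_i=(q^{-j}-q^{-i})z^{-1}(1-q^{i+j}z^2)$, and that $z\mapsto z^{-1}$ exchanges $\lambda_i$ and $\lambda_{-i}$.
\end{proof}

\section{Thrice-Punctured Sphere}\label{sec:pants}

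\subsection{Fusion Rules}

We view a pair of pants as the surface surrounding a planar trivalent vertex with half-edges $a,b,c$. The half-edges carry Jones--Wenzl idempotents of colors $\ell_a,\ell_b,\ell_c$. Put
\[
 n_a=\tfrac12(\ell_b+\ell_c-\ell_a),\qquad n_0=-\tfrac12(\ell_a+\ell_b+\ell_c)-2,
\]
and define $n_b,n_c$ by symmetry. The colors are \emph{admissible} if $n_a,n_b,n_c$ are non-negative integers. In the variables $z_a=q^{\ell_a+1}$, etc., we have
\[
 \{n_a\}=\sh\bigl((q^{-1}z_a^{-1}z_bz_c)^{1/2}\bigr),\qquad
 \{n_0\}=-\sh\bigl((q\,z_az_bz_c)^{1/2}\bigr).
\]
We use the following standard rules for a strand of color~$1$~\cite{KL,MV}.
\begin{itemize}
\item[(F1)] A strand parallel to an edge of color $\ell$ can be fused with it. The result is a sum of two graphs with middle color $\ell+\ep$, with coefficient $1$ for $\ep=1$ and $-\{\ell\}/\{\ell+1\}$ for $\ep=-1$.
\item[(F2)] A bigon with sides $1$ and $\ell$ vanishes unless its two outer colors agree. If both are $\ell+\ep$, removing it gives the inverse of the coefficient in~(F1).
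\item[(F3)] At a vertex $(1,\ell,\ell+\ep)$, undoing a half turn of the strand around the edge of color $\ell$ gives $\ep\,(A^{\ep(\ell+1)-1})^{\pm1}$, according to its direction.
\item[(F4)] Let a strand run around the corner $ab$, and let it be fused with $a$ and $b$ with signs $\ep_a,\ep_b$. The resulting triangle vanishes if $(\ell_a+\ep_a,\ell_b+\ep_b,\ell_c)$ is not admissible. Otherwise it is the vertex with these colors times the coefficient below.
\end{itemize}
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
(\ep_a,\ep_b)&(+,+)&(+,-)&(-,+)&(-,-)\\ \hline
\text{coefficient}&1&\frac{\{n_a\}}{\{\ell_b\}}&\frac{\{n_b\}}{\{\ell_a\}}&-\frac{\{-n_0-1\}\{n_c\}}{\{\ell_a\}\{\ell_b\}}\\
\text{decreases by }1&n_0&n_a&n_b&n_c\\
\text{increases by }1&n_c&n_b&n_a&n_0
\end{array}
\]
In each column the other two of $n_0,n_a,n_b,n_c$ do not change. We write $n_\downarrow$ for the one which decreases. If every vertex is divided by $\{-n_0-1\}!$, the coefficient in~(F4) takes the uniform shape
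\begin{equation}\label{triangle}
 -\ep_a\ep_b\,\{n_\downarrow\}\prod_{i\in\{a,b\},\ \ep_i=-1}\{\ell_i\}^{-1}.
\end{equation}

\subsection{Gluing Function}

Mark one of the two sides of each half-edge. This marks a point on each boundary circle of the pants. An \emph{elementary arc} is a simple arc joining two different marked points. Up to isotopy, an elementary arc from $a$ to $b$ is the corner arc $ab$ with $h_a$ and $h_b$ half turns added at its ends. Here $h_a$ is even exactly when the corner $ab$ lies on the marked side of $a$, and likewise for $h_b$. With the sign of $h_a,h_b$ chosen to agree with~(F3), we define the \emph{weight} of the arc by
\begin{equation}\label{weight}
 w=\{n_\downarrow\}\,\bigl(\ep_az_a^{\ep_a/2}\bigr)^{h_a}\bigl(\ep_bz_b^{\ep_b/2}\bigr)^{h_b}.
\end{equation}

To the half-edge $b$ we attach the gluing function
\[
 g_b=\{n_a\}!\,\{n_c\}!\,.
\]
We use it only through the ratios of its shifts, which are rational in the $z^{1/2}$. Up to elementary factors it is the reciprocal of a product of two quantum dilogarithms, and it plays the role of the gluing function of~\cite{H19}.

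\begin{lemma}\label{lem:local}
Suppose that the corner $ab$ lies on the marked side of $a$. For any elementary arc, let $\widetilde w$ be its weight multiplied by $g_b(\text{new colors})/g_b(\text{old colors})$. As a function of $z_a$ and $\ep_a$, it has the following form.
\begin{itemize}
\item If the arc ends on $a$, then $\widetilde w=f(z_a^{\ep_a})$ for a Laurent polynomial $f$ independent of $\ep_a$.
\item Otherwise $\widetilde w$ is a polynomial in $\ch z_a$.
\end{itemize}
If moreover the corner $cb$ lies on the marked side of $c$, then $\widetilde w$ is a sum of products of a function of this form for $a$ and a function of this form for $c$.
\end{lemma}

\begin{proof}
By the table, the product of $\{n_\downarrow\}$ and the ratio of gluing functions equals $1$ for the arcs $ab$ and $cb$ with $\ep_b=-1$. In the other cases it equals
\[
\begin{array}{ll}
 \ch(z_c)-\ch(q\,z_a^{\ep_a}z_b)&\text{for the arc $ab$ with $\ep_b=1$},\\[2pt]
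 \ch(z_a)-\ch(q\,z_c^{\ep_c}z_b)&\text{for the arc $cb$ with $\ep_b=1$},\\[2pt]
 -\ep_a\ep_c\sh\bigl((q\,z_a^{\ep_a}z_bz_c^{\ep_c})^{1/2}\bigr)&\text{for the arc $ac$}.
\end{array}
\]
The number $h_a$ is even for the arc $ab$. It is odd for the arc $ac$, where the half turns cancel both the sign $\ep_a$ and the half-integral power of $z_a$. Under the additional hypothesis the same holds for $c$.
\end{proof}

\section{Surface of Arbitrary Genus}\label{sec:general}

\subsection{Skein Algebra and Difference Operators}

Let $\Sigma$ be a compact connected oriented surface with $\chi(\Sigma)<0$. Fix a pants decomposition with dual graph $\Gamma$. The set $E$ of edges includes a \emph{leg} for each boundary circle, and $\cx_e$ denotes the curve dual to $e$. Thicken $\Gamma$ to an oriented ribbon surface $F$. We identify $\Sigma$ with the boundary of the handlebody $H=F\times[-1,1]$, minus a disc at the end of each leg.

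Consider the direct sum, over all colors of the legs, of the relative skein modules of $H$ over $K$. The admissibly colored graphs $\varphi_\ell$ form a basis of it \cite[\S2.2]{DS}. We attach $H$ to the top of $\Sigma\times[0,1]$, so that $\KBS_A(\Sigma)$ acts on the right, and we use the basis
\begin{equation}\label{psi}
 \psi_\ell=\frac{\prod_{e\in E}\{\ell_e\}!}{\prod_v\{-n_{v,0}-1\}!}\ \varphi_\ell .
\end{equation}
Here $v$ runs over the trivalent vertices.

Let $\Lambda\subset\Z^E$ consist of the $k$ which vanish on the legs and for which $k_a+k_b+k_c$ is even at every vertex. Put $R=\Z[A^{\pm1}][z_e^{\pm1/2}:e\in E]$ and $L_e=K(z_f^{1/2}:f\ne e)$. We consider finite sums
\[
 D=\sum_{k\in\Lambda}F_k\,\eth^k,\qquad F_k\in\operatorname{Frac}R,\qquad \eth^kz_e^{1/2}=q^{k_e/2}z_e^{1/2}\eth^k .
\]
Let $n$ run over the four functions $n_0,n_a,n_b,n_c$ at all vertices, with repetition. Put $\delta_kn=n(\ell+k)-n(\ell)\in\Z$ and
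\begin{equation}\label{Delta}
 \Delta_k=\prod_n\ \prod_{0\le i<-\delta_kn}\{n-i\}\ \in R .
\end{equation}

We mark one side of each edge. For a loop we mark the side which faces the third half-edge at both ends; otherwise the choice is arbitrary. Let $G_e=\prod_bg_b$, where $b$ runs over the half-edges which form a corner with $e$ on its marked side. There is one such $b$ for a leg or a loop, and there are two for any other edge. Conjugation by $G_e$ means
\[
 G_e^{-1}\,\eth^k\,G_e=\frac{G_e(\ell+k)}{G_e(\ell)}\,\eth^k .
\]

\begin{definition}\label{def:SH}
Let $\SH(\Gamma)$ be the $\Z[A^{\pm1}]$-module of operators $D=\sum_{k\in\Lambda}F_k\eth^k$ such that
\begin{enumerate}
\item[(I)] each $F_k/\Delta_k$ is an element of $R$ divided by a product of distinct factors $\sh(q^jz_e)$, with $j\in\Z$ and $e\in E$;
\item[(II)] for each $e\in E$, the operator $G_e^{-1}DG_e$ maps $L_e[\ch z_e]$ into itself.
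\end{enumerate}
\end{definition}

Write $G_e^{-1}DG_e=\sum_{k'}D_{k'}\eth^{k'}$, where $\eth^{k'}$ shifts the variables other than $z_e$, and $D_{k'}$ is an operator in $z_e$ over $L_e$. Distinct automorphisms of the field $L_e$ are linearly independent. Hence (II) holds for $e$ if and only if every $D_{k'}$ is regular.

\subsection{State Sum}

A \emph{layered diagram} is a link in $\Sigma\times[0,1]$ of the following kind. At each vertex there is a sequence of elementary arcs, placed at increasing distance from $\Gamma$. Along each edge $e$, their endpoints are joined in pairs by disjoint \emph{strings} lying in the half-plane on the marked side of $e$. A string is a \emph{through string} if it joins the two ends of $e$, and a \emph{cap} otherwise.

Recall that multicurves are classified by their Dehn--Thurston coordinates $(m,\tau)$~\cite{PH}. Here $m\in\Lambda$ is the vector of intersection numbers $m_e\ge0$ with the $\cx_e$. If $m_e>0$, then $\tau_e\in\Z$ is the total number of turns of the $m_e$ strands around $e$. If $m_e=0$, then $\tau_e\ge0$ is the number of components parallel to $\cx_e$.

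\begin{lemma}\label{lem:layer}
A multicurve with no component parallel to any $\cx_e$ is a $\Z[A^{\pm1}]$-linear combination of layered diagrams with at most $m_e$ through strings on each $e$. Exactly one term has $m_e$ through strings on every $e$, and its coefficient is a unit.
\end{lemma}

\begin{proof}
Push all turns around $e$ to one of its ends. The arcs in a pair of pants are disjoint, so we may put them at different heights and move their endpoints to the marked points. An arc which returns to $a$ after encircling $b$ is isotopic to two consecutive elementary arcs $ab$, joined by a cap on $b$, whose numbers $h_b$ differ by~$2$. Changes of framing only contribute units. Along $e$ there remains a braid on $m_e$ strands which permutes the heights. We resolve its crossings. The identity matching occurs with a unit coefficient, and all other matchings have fewer through strings.
\end{proof}

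A \emph{state} $\sigma$ of a layered diagram assigns a sign $\ep$ to each string. Both endpoints of a through string receive the sign $\ep$. The first endpoint of a cap, the one nearer to $\Gamma$, receives $\ep$, and the second receives $-\ep$.

At each vertex we go through the arcs in order. An endpoint with sign $\ep$ adds $\ep$ to the \emph{current color} of its half-edge, and thus multiplies the current value of the variable by $q^\ep$. As the strings are disjoint, the current colors just before the two endpoints of a through string agree. At the end, both halves of $e$ have been shifted by the sum $k_e(\sigma)$ of the signs of its through strings. We put
\begin{equation}\label{W}
 W(\sigma)=\prod_{\text{arcs}}w\ \prod_{\text{strings}}\frac1{\sh(z^\ep)} .
\end{equation}
The weight $w$ is evaluated at the current values just before the arc. For a string, $z$ is the current value just before its first endpoint, or before either endpoint for a through string. We call $\sigma$ \emph{admissible for} $\ell$ if, starting from $\ell$, all triples of current colors are admissible.

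\begin{prop}\label{prop:state}
For a layered diagram $\cd$ there is a unit $u$ such that, for every admissible coloring $\ell$,
\[
 \psi_\ell\cdot\cd=u\sum_{\sigma\text{ admissible for }\ell}W(\sigma)\big|_{z_e=q^{\ell_e+1}}\ \psi_{\ell+k(\sigma)} .
\]
\end{prop}

\begin{proof}
At each vertex take the arcs in order. Fuse each arc at both ends by~(F1), undo its half turns by~(F3), and remove the triangle by~(F4). Terms with an inadmissible triple vanish. The strings now bound nested bigons, which we remove by~(F2), starting from the innermost. The surviving choices of signs are exactly the admissible states.

The vertex factors of~\eqref{psi} telescope over the arcs, so we may use~\eqref{triangle}. The edge factors telescope over the through strings. The product of all signs $-\ep_a\ep_b$ is independent of the state, since the two endpoints of a string contribute $1$ for a through string and $-1$ for a cap. Up to a unit, the factors $\{n_\downarrow\}$ and the half turns give the weights~\eqref{weight}.

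We distribute the remaining factors among the strings. Let $l$ be the current color before a given string. Its bigon cancels one of its two coefficients~(F1), and leaves $1$ for $\ep=1$ and $-\{l\}/\{l+1\}$ for $\ep=-1$. For a through string, the denominators in~\eqref{triangle} and the edge factor of~\eqref{psi} give $1/\{l+1\}$ for $\ep=1$ and $\{l\}^{-2}\{l\}$ for $\ep=-1$. For a cap, the denominator in~\eqref{triangle} gives $1/\{l+1\}$ for $\ep=1$ and $1/\{l\}$ for $\ep=-1$. In all four cases the product is $\ep/\{l+1\}=1/\sh(z^\ep)$.
\end{proof}

When all $n_a,n_b,n_c$ are large, every state is admissible. The points $z_e^{1/2}=q^{(\ell_e+1)/2}$ given by such colorings are Zariski dense. Therefore each $\cc\in\KBS_A(\Sigma)$ determines a unique operator $\rho(\cc)=\sum_kF^{\cc}_k\eth^k$ with $\psi_\ell\cdot\cc=\sum_kF^\cc_k(\ell)\,\psi_{\ell+k}$ for these $\ell$, and $\rho$ is an algebra homomorphism. Explicitly,
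\begin{equation}\label{rho}
 \rho(\cx_e)=-\ch(z_e),\qquad \rho(\cd)=u\sum_{\text{all }\sigma}W(\sigma)\,\eth^{k(\sigma)} .
\end{equation}

\subsection{Polynomial Representation}

Fix an edge $e$ and the signs of all strings on the other edges. We sum over the signs on $e$. While doing so we \emph{separate the variables}: each half-edge at an end of $e$ which does not belong to $e$ gets an independent variable of its own. Then no factor $\{n+i\}$ vanishes identically on a locus $z_e=\text{const}$, so that multiplying or dividing by such factors does not change the order of a pole there. Put
\[
 \widetilde W(\sigma)=W(\sigma)\,G_e(\ell+k(\sigma))/G_e(\ell).
\]

\begin{lemma}\label{lem:edge}
\begin{enumerate}
\item The operator $\sum\widetilde W(\sigma)\,\eth_e^{k_e(\sigma)}$, summed over the signs on $e$, is regular in $z_e$.
\item Let $e$ join two distinct vertices, and choose an initial segment of the sequence of arcs at each of them. Fix also the signs of the strings on $e$ which have an endpoint on these arcs, and omit their factors $1/\sh$ from $W(\sigma)$. Then the sum of $W(\sigma)$ over the remaining signs on $e$, with $k_e$ given, has at most simple poles at the zeros of the $\sh(q^jz_e)$. It has no such pole if the signs of all through strings on $e$ are fixed.
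\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ratio of gluing functions telescopes, so the arcs at the ends of $e$ acquire the weights $\widetilde w$ of Lemma~\ref{lem:local}. If $e$ is a loop, we expand these into sums of products by the last part of that lemma, and treat each term separately. Thus each endpoint on $e$ carries a factor $f(z^\ep)$, and between consecutive endpoints there are polynomials in $\ch z$. Here $z$ is the current value at the relevant end.

Consider a cap which contains no other cap. Its sign occurs only in a sum
\[
 \sum_{\ep=\pm1}\frac{f_1(z^\ep)\,p\bigl(\ch(q\,z^\ep)\bigr)\,f_2(q^{-1}z^{-\ep})}{\sh(z^\ep)} ,
\]
which is a polynomial in $\ch z$ by Lemma~\ref{lem:one}(1). In this way we eliminate all caps, from the inside out. What remains is a product, in the order of the through strings, of polynomials in $\ch z_e$ and operators $\sum_\ep f_1(z_e^\ep)f_2(z_e^\ep)\sh(z_e^\ep)^{-1}\eth_e^\ep$. Each factor is regular.

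(2) As $k$ is given, we may replace $W$ by $\widetilde W$. A cap with a free sign contains only caps with free signs, and these are eliminated as before. All endpoints of the fixed strings precede the first free through string. The sum is therefore a Laurent polynomial in $z_e$ times a coefficient of the regular operator formed by the free through strings, evaluated at some $q^jz_e$. Now apply Lemma~\ref{lem:one}(2).
\end{proof}

\begin{prop}\label{prop:into}
The image of $\rho$ is contained in $\SH(\Gamma)$.
\end{prop}

\begin{proof}
Left multiplication by $\ch z_e$ preserves $\SH(\Gamma)$, so it suffices to treat layered diagrams. Condition~(II) follows from Lemma~\ref{lem:edge}(1) on restoring the variables and summing over the other signs.

Each function $n$ changes by steps $0,\pm1$, and a step down from $n-i$ contributes the factor $\{n-i\}$. Hence, if $k(\sigma)=k$, then $W(\sigma)/\Delta_k$ is a Laurent polynomial over $\Z[A^{\pm1}]$ divided by factors $\sh(q^jz_f)$. This also holds with separated variables. In those variables, Lemmas~\ref{lem:edge}(1) and~\ref{lem:one}(2) show that the sum of these terms over the signs on $e$ has only simple poles in $z_e$. The factors $\sh(q^jz_e)$ are pairwise coprime over $K$ and have unit extreme coefficients. So for large $M$, multiplication by $\prod_{|j|\le M}\sh(q^jz_e)$ clears all denominators in $z_e$ and keeps the coefficients in $\Z[A^{\pm1}]$. This remains true when the variables are restored and the other signs are summed. Since $e$ is arbitrary, (I) holds.
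\end{proof}

\subsection{Algebra Isomorphism}

We next compute the leading coefficient of a multicurve. Its dependence on $\tau$ is also given in \cite[\S2.3]{DS}.

\begin{lemma}\label{lem:top}
Let $\cc$ have coordinates $(m,\tau)$. Then $F_k^\cc=0$ unless $|k_e|\le m_e$ for all $e$, and up to a unit
\begin{equation}\label{top}
 F^\cc_m=B_m\prod_{m_e>0}z_e^{\pm\tau_e}\prod_{m_e=0}\ch(z_e)^{\tau_e},\qquad
 B_m=\frac{\mu_m\,\Delta_m}{\prod_e\prod_{j=0}^{m_e-1}\sh(q^jz_e)} .
\end{equation}
Here the monomial $\mu_m\in R$ and the signs in the exponents do not depend on $\tau$.
\end{lemma}

\begin{proof}
The components parallel to the $\cx_e$ give the last product in $F_m^\cc$, so we may assume that there are none. The first assertion follows from Lemma~\ref{lem:layer}. Only the distinguished diagram of that lemma contributes to $F_m^\cc$, and all its through strings must have sign $+1$. They give the denominator of $B_m$.

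An arc of $\cc$ joining $a$ to $b$ lowers $n_0$, raises $n_c$, and contributes $\{n_0\}$ times a monomial. An arc returning to $a$ around $b$ lowers $n_0$ and $n_a$, and raises $n_b$ and $n_c$. For either sign $\ep$ of its cap, its two elementary arcs give $\{n_0\}\{n_a\}$. Their half turns at $b$ give $z_b^{\pm\ep}$ times a unit independent of $\ep$. Since $\sum_\ep z_b^{\pm\ep}/\sh(z_b^\ep)=\pm1$, the returning arc contributes $\{n_0\}\{n_a\}$ times a monomial.

A pair of pants containing an arc returning to $a$ contains no arc from $b$ to $c$, and no arc returning to $b$ or $c$. Hence each $n$ changes monotonically, and the factors found above multiply to $\Delta_m$. Finally, raising $\tau_e$ by one adds two half turns on $e$, which multiplies the result by $z_e^{\pm1}$ up to a unit.
\end{proof}

We can now prove that the two conditions characterize the skein algebra.

\begin{theorem}\label{thm:main}
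For every compact connected oriented surface $\Sigma$ with $\chi(\Sigma)<0$ and every pants decomposition, $\SH(\Gamma)$ is an algebra, and
\[
 \rho:\KBS_A(\Sigma)\longrightarrow\SH(\Gamma)
\]
is an isomorphism of $\Z[A^{\pm1}]$-algebras.
\end{theorem}

\begin{proof}
Order $\Lambda$ lexicographically. In a non-zero combination of multicurves, take the largest $m$ which occurs. The functions~\eqref{top} for different $\tau$ are linearly independent, so the coefficient of $\eth^m$ is non-zero. Thus $\rho$ is injective. By Proposition~\ref{prop:into}, it remains to prove surjectivity.

Let $0\ne D=\sum F_k\eth^k\in\SH(\Gamma)$. By (II) and Lemma~\ref{lem:one}(2), the set of $k$ with $F_k\neq0$ is invariant under each change of sign $k_e\mapsto-k_e$. Let $m$ be its largest element. Then $m_e\geq0$ for all $e$, and an element $k$ of the set which agrees with $m$ outside $e$ has $|k_e|\le m_e$.

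Fix $e$, and let $\widetilde F_m$ and $\widetilde\Delta_m$ be $F_m$ and $\Delta_m$ multiplied by $G_e(\ell+m)/G_e(\ell)$. By Lemma~\ref{lem:one}(2), $\widetilde F_m$ has no pole at a zero of $\sh(q^jz_e)$ unless $0\le j<m_e$. We claim that $\widetilde\Delta_m$ does not vanish at such a zero for the other values of $j$.

The function $\widetilde\Delta_m$ is a product of factors $\{n+i\}$. Such a factor depends on $z_e$ alone only at a vertex where the other two half-edges form a loop, and then $n=\ell_e/2$. This $n$ does not decrease under $m$, so it does not occur in $\Delta_m$. The gluing function contributes the factors $\{\ell_e/2+i\}=\sh((q^{2i-1}z_e)^{1/2})$ with $1\le i\le m_e/2$. They correspond to $j=2i-1<m_e$, which proves the claim.

Since $F_m/\Delta_m=\widetilde F_m/\widetilde\Delta_m$, condition~(I) now shows that $p=F_m/B_m$ lies in $R$. Up to a unit, $B_m$ is the coefficient of $\eth^m$ for the multicurve $(m,0)$, whose operator also satisfies~(II). Apply Lemma~\ref{lem:one}(2) to both operators; the gluing function cancels in the quotient. We find that $p\in L_e(z_e)$ for every $e$, and that $p$ is invariant under $z_e\mapsto z_e^{-1}$ if $m_e=0$. Therefore
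\[
 p\in\Z[A^{\pm1}]\bigl[\,z_e^{\pm1}\ (m_e>0),\ \ch z_e\ (m_e=0)\,\bigr].
\]
By Lemma~\ref{lem:top}, there is a $\Z[A^{\pm1}]$-linear combination $\cc$ of multicurves with intersection vector $m$ such that $F^\cc_m=F_m$. The operator $D-\rho(\cc)\in\SH(\Gamma)$ is zero or has a smaller largest element. The non-negative vectors are well ordered, so induction completes the proof.
\end{proof}

The two rank-one DAHAs appear as follows. Let $e$ be a loop, let $f$ be the third edge at its vertex, and let $\cy_e$ be the boundary component of $F$ on the unmarked side of $e$. Rules (F1) and (F4), with~\eqref{psi}, give the Macdonald operator
\begin{equation}\label{mac}
 \rho(\cy_e)=\sum_{\ep=\pm1}\frac{\sh(t\,z_e^\ep)}{\sh(z_e^\ep)}\,\eth_e^{\ep},\qquad t=(q\,z_f)^{1/2}.
\end{equation}
Next let $e$ join distinct vertices $(e,b,c)$ and $(e,b',c')$, with $b,b'$ on the marked side. Take the arc in $F$ running along $e$ from the corner $bc$ to the corner $b'c'$, and let $\cy_e\subset\Sigma$ be its double. This curve gives the Askey--Wilson operator. The computation is known in other normalizations~\cite{MP,CS}, and we include it to fix ours.

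\begin{prop}\label{prop:AW}
With $z=z_e$ we have
\begin{gather*}
 G_e^{-1}\rho(\cy_e)\,G_e=a(z)(\eth_e^2-1)+a(z^{-1})(\eth_e^{-2}-1)-\ch(q\,z_bz_{b'}),\\
 a(z)=-\frac{\bigl(\ch(q\,z\,z_b)-\ch z_c\bigr)\bigl(\ch(q\,z\,z_{b'})-\ch z_{c'}\bigr)}{\sh(z)\sh(qz)} .
\end{gather*}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:top}, the coefficient of $\eth_e^2$ is $\eta\,a(z)$, where $\eta$ is a unit times a monomial. The reflection of $H$ in $F$ fixes $\cy_e$ and the $\varphi_\ell$, and it inverts $A$ and all the variables $z_f^{1/2}$. It leaves $a(z)$ and the relevant ratios of normalizing factors unchanged. Hence $\eta=\pm1$. By~(II), the coefficient of $\eth_e^{-2}$ is $\eta\,a(z^{-1})$, and $F_0+\eta\,a(z)+\eta\,a(z^{-1})$ is a polynomial in $\ch z$.

Put $r=\cx_b\cx_{b'}+\cx_c\cx_{c'}$ and $r'=\cx_b\cx_{c'}+\cx_c\cx_{b'}$. On the $4$-punctured sphere there is a curve $\cz$ with~\cite{BP}
\begin{align*}
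 A^2\cx_e\cy_e-A^{-2}\cy_e\cx_e&=(A^4-A^{-4})\,\cz+(A^2-A^{-2})\,r',\\
 A^2\cz\,\cx_e-A^{-2}\cx_e\cz&=(A^4-A^{-4})\,\cy_e+(A^2-A^{-2})\,r .
\end{align*}
Taking constant terms and eliminating that of $\cz$, we get
\begin{equation}\label{F0}
 F_0=\frac{\ch(q)\,\rho(r)-\ch(z)\,\rho(r')}{\sh(qz)\sh(q^{-1}z)} .
\end{equation}
At $z=-q^{-1}$, both $\sh(qz)F_0$ and $-\sh(qz)\,a(z)$ equal $\rho(r+r')/\sh(q)\neq0$. Thus $\eta=1$. Letting $z\to\infty$ shows that the polynomial is the constant $-\ch(q\,z_bz_{b'})$.
\end{proof}

\subsection{DAHA Polynomial}

Now let $\Sigma$ be closed of genus $g\ge2$. Let $\Gamma$ be a planar tree with a loop attached to each of its $g$ leaves. We number the loops $1,\dots,g$ and call the other edges \emph{bridges}. The planar embedding puts $H$ in $S^3$ as a standard handlebody, and we orient $S^3$ compatibly with $\Sigma\times[0,1]$. For a framed link $\cc$ in $\Sigma\times[0,1]$ we define
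\begin{equation}\label{P}
 P(\cc;t,z_1,\dots,z_g)=\sum_{k:\ k_e=0\text{ on bridges}}F_k^\cc\,\Big|_{z_e^{1/2}=q^{-1/2}t\text{ on bridges}},
\end{equation}
and extend it linearly. In words, we take the constant term along the bridges and apply it to $1$. The substitution is allowed by~(I).

The loops form an unlink $U\subset S^3$ with meridians $\cx_1,\dots,\cx_g$. Over $K$, the skein module of $S^3\setminus U$ is spanned by the monomials in these meridians (cf.~\cite{Pr00}). Indeed, it is spanned by the graph basis of the complementary handlebody, whose graph has the same shape, with loops isotopic to the $\cx_i$. Each bridge of that graph crosses a sphere in $S^3\setminus U$ exactly once, so a non-zero color on it gives zero. Thus $\cc=p_\cc(\cx_1,\dots,\cx_g)$ in $S^3\setminus U$ for some polynomial $p_\cc$. If $U_\ell$ denotes $U$ with colors $\ell_1,\dots,\ell_g$, then
\begin{equation}\label{hopf}
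 \langle U_\ell\cup\cc\rangle=p_\cc\bigl(-\ch(q^{\ell_1+1}),\dots,-\ch(q^{\ell_g+1})\bigr)\,\langle U_\ell\rangle .
\end{equation}
In particular $p_\cc$ is unique. Let $\iota(\cc)$ be the intersection number modulo $2$ of $\cc$ with $\cx_1\cup\dots\cup\cx_g$.

\begin{theorem}\label{thm:jones}
For every framed link $\cc$, the function~\eqref{P} has no pole at $t=q$, and
\[
 P(\cc;q,z_1,\dots,z_g)=(-1)^{\iota(\cc)}\,p_\cc(-\ch z_1,\dots,-\ch z_g).
\]
In particular, for every simple closed curve $\cc$ with the surface framing and every $N\geq 1$,
\[
 P\bigl(S_{N-1}(\cc);q,q,\dots,q\bigr)=(-1)^{(N-1)\iota(\cc)}\,\langle S_{N-1}(\cc)\rangle .
\]
\end{theorem}

\begin{proof}
Let $\ell$ be zero on the bridges and large on the loops. Put $z_i=q^{\ell_i+1}$ on the loops and $z_e=t^2/q$ on the bridges, so that $t=q$ corresponds to $\ell$. We claim that $F_k^\cc$ is regular at $t=q$, and that its value there is the coefficient of $\psi_{\ell+k}$ in $\psi_\ell\cdot\cc$. It suffices to treat a layered diagram. The weights of the admissible states are regular at $t=q$. By Proposition~\ref{prop:state}, we must show that the other states with $k(\sigma)=k$ contribute $O(t-q)$ in total.

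Given such a state, record at each vertex the signs on its arcs, up to and including the first arc which produces an inadmissible triple. If there is no such arc, record all signs at that vertex. Let $V\ne\emptyset$ be the set of vertices where such an arc exists. We group the states by their records. A group consists of all states with shift $k$ which have prescribed signs on the strings meeting a recorded arc.

The factors $1/\sh(z^\ep)$ of these strings are common to the group. They are finite at $t=q$, because they are evaluated at non-negative colors. At each $v\in V$ the last recorded arc gives a common factor $\{n_\downarrow\}$, which vanishes at $t=q$ since $n_\downarrow$ passes from $0$ to $-1$.

Remove these common factors, and sum over the group before specializing the variables. By Lemma~\ref{lem:edge}(2) and the remark preceding that lemma, the sum has at most a simple pole along $z_e=q$ for each bridge $e$. It has none unless $e$ carries a through string with a free sign, in which case both ends of $e$ lie in $V$. The bridges form a tree, so at most $|V|-1$ of them have both ends in $V$. The denominators on the loops do not vanish, as the $\ell_i$ are large. The contribution of the group therefore vanishes at $t=q$ to order at least $|V|-(|V|-1)=1$. This proves the claim.

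Now evaluate $\psi_\ell\cdot\cc$ in $S^3$. A basis vector with a non-zero color on a bridge evaluates to zero. By~\eqref{psi}, any other $\psi_{\ell'}$ evaluates to $(-1)^{\ell'_1+\dots+\ell'_g}$ times a fixed non-zero constant. Moreover $k_1+\dots+k_g\equiv\iota(\cc)$ modulo $2$ whenever $F^\cc_k\ne0$. Hence
\[
 \lim_{t\to q}P(\cc;t,q^{\ell_1+1},\dots,q^{\ell_g+1})=(-1)^{\iota(\cc)}\,\frac{\langle U_\ell\cup\cc\rangle}{\langle U_\ell\rangle}
\]
for all large $\ell_i$. The coefficients of the Laurent expansion of $P$ at $t=q$ are rational in the $z_i^{1/2}$, so they are determined by their values at these points. With~\eqref{hopf} this proves the first assertion. The second follows from~\eqref{hopf} at $\ell=0$.
\end{proof}

Every knot is isotopic to a simple closed curve on a standard Heegaard surface of some genus $g\geq2$. The theorem thus applies to all knots.

\section{Genus-Two Surface}\label{sec:two}

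\subsection{Polynomial Representation}

For $g=2$ the graph has two loops $u,d$ and one bridge $e$. The curves $\cx_u,\cy_u,\cx_d,\cy_d$, $\cx=\cx_e$ and $\cy=\cy_e$ are the curves with the same names in \cite[\S5]{H19}. Put $x_u=-z_u$, $x_d=-z_d$, $z_e=t^2/q$ and $\eth_t=\eth_e^2$. Undoing the conjugation in Proposition~\ref{prop:AW} and using~\eqref{F0}, we have
\[
 \rho(\cy)=-\frac{\Pi}{\sh(t^2/q)\sh(t^2)}\,\eth_t-\frac{\sh(t/q)^4}{\sh(t^2/q)\sh(t^2/q^2)}\,\eth_t^{-1}-\frac{2\ch(x_u)\ch(x_d)}{\ch(t^2/q)+\ch(q)},
\]
where $\Pi=\prod_{i=u,d}\sh(t\,x_i)\sh(t^{-1}x_i)$. Let $\rho'=\Phi^{-1}\rho\,\Phi$, where $\Phi(qt)/\Phi(t)=(1-t^2)^2$. This conjugation does not affect constant terms in $\eth_t$. For $i=u,d$ we obtain
\begin{gather*}
 \rho'(\cx_i)=\ch(x_i),\qquad \rho'(\cy_i)=\sum_{\ep=\pm1}\frac{\sh(t\,x_i^\ep)}{\sh(x_i^\ep)}\,\eth_i^\ep,\qquad\rho'(\cx)=-\ch(t^2/q),\\
 \rho'(\cy)=-\frac{q\,t^4(1-t^2)\,\Pi}{(1+t^2)(q^2-t^4)}\,\eth_t-\frac{q^3(q^2-t^2)}{(q^2+t^2)(q^2-t^4)}\,\eth_t^{-1}-\frac{2q\,t^2\ch(x_u)\ch(x_d)}{(q^2+t^2)(1+t^2)} .
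\end{gather*}
These are the operators of \cite[Corollary~5.3]{H19}. The curves $\cx_u,\cy_u,\cy,\cy_d,\cx_d$ generate the skein algebra over $K$~\cite{San,CS}. Theorem~\ref{thm:main} therefore gives the following.

\begin{coro}
Hikami's operators for these five curves define a faithful representation of the genus-two skein algebra. The image of its $\Z[A^{\pm1}]$-form is exactly $\Phi^{-1}\SH(\Gamma)\,\Phi$.
\end{coro}

\subsection{Double-Torus Knots}

We recall the reduced DAHA polynomial of \cite[\S5.3]{H19}. Let $\cc_{(r,s)}$ be the curve of slope $s/r$ on the $4$-punctured sphere $\Sigma_{0,4}$ obtained by cutting along $\cx_u$ and $\cx_d$. Let $\cc=\mathcal T(\cc_{(r,s)})$, where $\mathcal T$ is a product of Dehn twists about $\cx_u,\cy_u,\cx_d,\cy_d$. Then
\begin{equation}\label{Pbar}
 \overline P_N(q,x_u,x_d;\cc)=\gamma\Bigl(\Const\bigl(S_{N-1}(\mathcal A_{(r,s)})\bigr)\big|_{t=q}\Bigr)(1).
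\end{equation}
Here $\Const$ is the coefficient of $\eth_t^0$. The operator $\mathcal A_{(r,s)}$ represents $\cc_{(r,s)}$ in the DAHA of type $C^\vee C_1$; it is $\rho'(\cc_{(r,s)})$ up to a conjugation which does not affect $\Const$. Finally $\gamma$ is the automorphism of the two DAHAs of type $A_1$ induced by $\mathcal T$. It sends $\ch x_i$ to $\rho'(\mathcal T\cx_i)$ \cite[\S2.6]{H19}.

The next theorem proves Conjecture~5.5 of~\cite{H19}, and specifies the framing and the sign.

\begin{theorem}\label{thm:conj1}
Let $\nu$ be the intersection number modulo $2$ of $\cc$ with $\cx_u+\cy_u+\cx_d+\cy_d$, and give $\cc$ the surface framing. For all $N\ge1$,
\begin{gather*}
 \overline P_N(q,x_u,x_d;\cc)=P\bigl(S_{N-1}(\cc);q,-x_u,-x_d\bigr),\\
 \overline P_N(q,q,q;\cc)=(-1)^{(N-1)\nu}\,\langle S_{N-1}(\cc)\rangle .
\end{gather*}
In particular \eqref{Pbar} depends only on $\cc$, and not on the choice of $\mathcal T$ and $(r,s)$.
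\end{theorem}

\begin{proof}
Let $p$ be the polynomial attached by~\eqref{hopf} to $S_{N-1}(\cc_{(r,s)})$. The operator of $\cc_{(r,s)}$ shifts only $t$. So Theorem~\ref{thm:jones} gives
\begin{equation}\label{const}
 \Const\bigl(S_{N-1}(\mathcal A_{(r,s)})\bigr)\big|_{t=q}=p(\ch x_u,\ch x_d).
\end{equation}
It follows that $\overline P_N=P(\cc';q,-x_u,-x_d)$, where $\cc'=p(\mathcal T\cx_u,\mathcal T\cx_d)$.

Let $Z\subset S^3\setminus U$ be obtained from $\Sigma\times[0,1]$ by attaching a $2$-handle along $\cx$ on each side. The union of $\Sigma_{0,4}\times[0,1]$ and these handles is a connected sum of two solid tori with cores $\cx_u$ and $\cx_d$. As for the complement of a $2$-component unlink, its skein module over $K$ is spanned by the monomials in the cores. By the uniqueness of $p$, the identity $S_{N-1}(\cc_{(r,s)})=p(\cx_u,\cx_d)$ already holds in $Z$.

The map $\mathcal T$ is supported away from $\cx$, so it extends to $Z$. Hence $S_{N-1}(\cc)=\cc'$ in $Z$, and thus in $S^3\setminus U$. The skein relations preserve homology classes modulo~$2$. So all monomials of $p$ have the same class, and all terms of $\cc'$ have the class $(N-1)[\cc]$ in $H_1(Z;\Z/2)=H_1(\Sigma;\Z/2)$. Theorem~\ref{thm:jones} now gives the first identity.

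The total degree of each monomial of $p_{S_{N-1}(\cc)}$ is congruent modulo $2$ to $N-1$ times the intersection number of $\cc$ with $\cy_u+\cy_d$. Changing the signs of both variables and using Theorem~\ref{thm:jones} again, we obtain the second identity.
\end{proof}

We turn to the curve $\cc_{(1,2)}$, which is the image of $\cx$ under a full Dehn twist about $\cy$. Capping off $\Sigma_{0,4}$ gives a bridge sphere for $U$. Number its four points of intersection with $U$ so that $\cx$ encircles $1,2$ and $\cy$ encircles $2,3$. Undo the twist by an isotopy near this sphere. Then $U\cup\cc_{(1,2)}$ becomes the plat closure of the $4$-braid $\sigma_2^{\pm2}\cdot\sigma_2^{\mp2}$, with a ring around the strands $1,2$ between the two factors. This link is the Borromean rings, and all its framings are zero.

Habiro \cite[Theorem~14.1]{Hab} computed the colored Jones polynomial of this link. For the colors $S_{N_1-1},S_{N_2-1},S_{N_3-1}$, its bracket is
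\begin{equation}\label{borromean}
 (-1)^{N_1+N_2+N_3-3}\sum_{0\le j<\min N_i}(-1)^j\,\frac{\{j\}!^2\,\{2j+1\}!}{\{1\}}\prod_{i=1}^3\frac{\{N_i+j\}!}{\{N_i-1-j\}!\,\{2j+1\}!}.
\end{equation}
This yields the constant term in closed form. We write $(x;Q)_n=\prod_{i=0}^{n-1}(1-xQ^i)$.

\begin{theorem}\label{thm:conj2}
Conjectures~5.6 and~5.7 of~\cite{H19} hold. Explicitly, with $Q=q^2$,
\begin{gather*}
 \Const\bigl(S_{N-1}(\mathcal A_{(1,2)})\bigr)\big|_{t=q}=\sum_{j=0}^{N-1}C_{N,j}\prod_{i=u,d}(Qx_i^2;Q)_j\,(Qx_i^{-2};Q)_j,\\
 C_{N,j}=(-1)^{N-1+j}\,Q^{\frac12\left((j+1)(j+2)-(2j+1)N-1\right)}\,\frac{(1-Q)\,(Q;Q)_{N+j}\,(Q;Q)_j^2}{(Q;Q)_{N-1-j}\,(Q;Q)_{2j+1}^2}.
\end{gather*}
\end{theorem}

\begin{proof}
By~\eqref{const} and~\eqref{hopf}, the left side at $x_u=-q^{N_2}$, $x_d=-q^{N_3}$ equals~\eqref{borromean} with $N_1=N$, divided by $(-1)^{N_2+N_3}\{N_2\}\{N_3\}/\{1\}^2$. This holds for all $N_2,N_3\geq N$, so the left side is
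\[
 \sum_{j=0}^{N-1}(-1)^{N-1+j}\frac{\{1\}\,\{N+j\}!\,\{j\}!^2}{\{N-1-j\}!\,\{2j+1\}!^2}\prod_{i=u,d}\ \prod_{h=1}^j\sh(q^hx_i)\sh(q^{-h}x_i).
\]
The stated formula follows on substituting
\begin{gather*}
 \sh(q^hx)\sh(q^{-h}x)=-Q^{-h}(1-Q^hx^2)(1-Q^hx^{-2}),\\
 \{n\}!=(-1)^nQ^{-n(n+1)/4}(Q;Q)_n .
\end{gather*}
The coefficient predicted by \cite[Conjecture~5.6]{H19} is, with $k=j+1$,
\[
 (-1)^{N+k}\,Q^{\frac12(N-1)+\frac12k(k+1-2N)}\,\frac{1-Q}{1-Q^N}\,\frac{(Q^{2k};Q)_{N+1-2k}\,(Q^{2k};Q)_{N-k}}{(Q^k;Q)_{N+1-2k}\,(Q^k;Q)_{N-k}} .
\]
It equals $C_{N,j}$ by the identity $(Q^a;Q)_b=(Q;Q)_{a+b-1}/(Q;Q)_{a-1}$, which also covers the negative values of $b$ that occur. Finally, Conjecture~5.7 is the formula for the double twist knots which is derived in~\cite{H19} from Conjectures~5.5 and~5.6. Both are now proved.
\end{proof}

\section{Concluding Remarks}

By Theorem~\ref{thm:main}, the whole mapping class group acts on $\SH(\Gamma)$, and the algebras attached to different pants decompositions of a surface are isomorphic. Neither fact is apparent from Definition~\ref{def:SH}. In genus two, \eqref{P} and Theorem~\ref{thm:jones} also cover the curves whose construction involves further Dehn twists about $\cy$, a case postponed in~\cite{H19}.

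Before the specialization $t=q$, the function $P$ depends on the curve and not only on its knot type. For example, $\cx$ and $\cy_u$ are both unknots with framing zero, and they give $-\ch(t^2/q)$ and $\ch(t)$. We have not addressed the question, raised in~\cite{H19}, of whether some modification of the unreduced polynomial is related to knot homology. Nor have we compared $\SH(\Gamma)$ with a geometrically defined Coulomb branch in positive genus, although its definition makes it a natural candidate for the extension asked for in~\cite{AlS,AKS}.

\end{document}
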